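# Exact Boltzmannian realization of scaling correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

Power law correlations occur in many lattice systems that are not in thermal equilibrium. Wasnik argued that the two-point exponent of such a system is always that of a critical equilibrium model. We prove a stronger statement, with many-body interactions of unbounded range allowed. Suppose that a two-point function has a lower semicontinuous structure factor in $L^p$ for some $p>1$. Then it is reproduced exactly, at every nonzero separation and up to one constant factor, by a three-state spin model with a unique Gibbs measure. This covers $|x|^{-\alpha}$ for every $\alpha>0$ in every dimension. If the structure factor diverges at the origin, the model is critical: it has infinite susceptibility and is a limit of both disordered and spontaneously magnetized models. We also show that the corresponding statement for three-point functions is false.

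## Introduction

Correlations that decay as a power of the distance are found in driven lattice gases [2], in biological data [3] and in many other systems with no heat bath. The probability distribution of such a system need not be described by any Hamiltonian [4]. In equilibrium, on the other hand, the behaviour

$$C(x)=\langle s_0s_x\rangle-\langle s_0\rangle\langle s_x\rangle\sim C_0|x|^{-\alpha}$$

is the usual sign of a critical point. Wasnik [1] proposed that the exponent $\alpha$ of any translation, discretely rotation and scale invariant lattice system with finitely many states per site is also the exponent of a critical Boltzmannian model. The argument in [1] is a formal field theoretic one and does not construct the model. We do not use it.

Rigorous work has approached the question from two sides. On the inverse problem, Koralov [5] found a pair potential with a prescribed two-point function when the density $\varrho$ is small and $\sum_{x\ne0}|C(x)|\le r\varrho^2$ with $r<1$. Kuna, Lebowitz and Speer [6] treated Gibbs realizations on finite sets of sites. Neither result reaches non-summable correlations. For continuum systems, Zhang and Torquato [7] conjectured that pair interactions can reproduce any realizable pair statistics.

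On the direct problem, Chen and Sakai [8] found the critical asymptotics of spread-out long-range Ising models, which give the exponents $\max(d/2,d-2)<\alpha<d$. Lohmann, Slade and Wallace [9] reached exponents slightly below $d/2$ for continuous spins in $d\le3$. Solvable planar models and reflection positivity (see [10]) cover further cases. We know of no earlier result that gives all exponents in all dimensions, or that lets one prescribe a general non-summable two-point function exactly for finite-state spins.

In this work we do both. As in [1], a Hamiltonian may contain terms of any order and range. The precise definition is given under Conventions. Call a real even function $C$ on $\mathbb Z^d\setminus\{0\}$ **admissible** if

$$C(x)=\int_{\mathbb T^d}e^{iq\cdot x}S(q)\,dq\qquad(x\neq0)$$

for a lower semicontinuous $S:\mathbb T^d\to[0,\infty]$ that lies in $L^p$ for some $p>1$.

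**Theorem A.** *Let $d\ge1$ and let $C$ be admissible. There are $c>0$ and a translation invariant Hamiltonian $H$ for spins $s_x\in\{-1,0,1\}$ that has exactly one Gibbs measure $\nu$, with*

$$\nu(s_0)=0,\qquad \nu(s_0s_x)=c\,C(x)\quad\text{for every }x\ne0 .$$

*$H$ can be chosen invariant under $s\to-s$ and under any given finite group of lattice automorphisms that preserves $C$.*

The factor $c$ can be removed by rescaling the spin values.

**Theorem B.** *If in addition $S(0)=\infty$, then $H$ can be chosen critical in the following sense.*

*(a) There is a continuous path of Hamiltonians $H_\tau$, $0\le\tau\le1$, with $H_0=H$. Each has a unique Gibbs measure, whose two-point function decays exponentially when $\tau>0$.*

*(b) The susceptibility is infinite. That is, $\psi(h)=\liminf_{L\to\infty} L^{-d}\log\nu\big(e^{h\sum_{x\in\Lambda_L}s_x}\big)$ satisfies $\psi(h)/h^2\to\infty$ as $h\to0$.*

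*(c) For every $\varepsilon>0$ there is $J\ge0$ with $\sum_xJ(x)\le\varepsilon$ such that $H-\sum_{x,y}J(x-y)s_xs_y$ has translation invariant Gibbs measures with opposite nonzero magnetizations.*

The function $|x|^{-\alpha}$ is admissible for all $\alpha>0$, with $S(0)=\infty$ when $\alpha\le d$. For $\alpha>d$, take $N\geq\alpha/d$ independent copies of the critical model with exponent $\alpha/N$. The product of their spins has two-point function $c^N|x|^{-\alpha}$. Thus every positive exponent occurs at a critical point, which proves the assertion of [1] for this class of Hamiltonians. Theorem A goes further, since it also reproduces the anisotropy, the corrections to scaling and the short distance behaviour. The matching cannot be extended to the next order.

**Theorem C.** *Let $0<\alpha<d$. There is a $\{0,1\}$-valued system, invariant under translations and lattice rotations, with an admissible two-point function $C(x)\sim C_0|x|^{-\alpha}$, whose connected three-point function $T$ has the following property. Take any Hamiltonian with a unique Gibbs measure, and any local observable whose two-point function is $O(|x|^{-\alpha})$. Then the connected three-point function of that observable is not of the form $(c'+o(1))T$ with $c'\ne0$ as the mutual distances tend to infinity.*

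Here is an outline of the proof. Proposition 1 shows that power laws are admissible. Propositions 2 and 3 study a bounded, log-concave auxiliary field and show that its structure factor is nearly Gaussian and never exceeds the Gaussian one. This one-sided bound lets us write $c(S+1)$ exactly as a sum of such structure factors in Proposition 4. Proposition 5 assigns one auxiliary field to each site, in a way that is independent for any two sites. Propositions 6 and 7 show that integrating out the auxiliary fields gives a Hamiltonian with a unique Gibbs measure. Propositions 8 and 9 establish criticality, and Proposition 10 gives Theorem C.

Several tools are borrowed. Letting each site choose one of infinitely many scales is in the spirit of Bramson and Kalikow [15]. Proposition 2 is a standard convexity estimate of the type in [17, 18]. Proposition 9 adapts an argument of Israel [19]. Proposition 10 uses the large deviation obstruction familiar from [4, 21].

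## Conventions

We label the sites of a Bravais lattice by $\mathbb Z^d$, so $|x|$ may be any Euclidean norm. We put $\Lambda_L=\{0,\dots,L-1\}^d$. The torus $\mathbb T^d=[-\pi,\pi)^d$ carries the normalized measure $dq$, and $\hat a(q)=\sum_xa(x)e^{-iq\cdot x}$. Two-point functions are always connected.

The finite symmetry group in Theorem A is denoted $\mathcal G$. We may assume that it contains $x\to-x$ and, by averaging, that $S$ is $\mathcal G$-invariant.

Spins take values in a finite set. The configuration $s^{z,\sigma}$ is $s$ with the spin at $z$ replaced by $\sigma$. A **Hamiltonian** $H$ is given by its energy differences $\Delta H(s,s')$, formally $H(s')-H(s)$, for configurations that differ at finitely many sites. We require that

- $\Delta H(s,s')+\Delta H(s',s'')=\Delta H(s,s'')$;
- $\Delta H$ is translation invariant;
- $s\mapsto\Delta H(s,s^{z,\sigma})$ is finite and continuous in the product topology.

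The norm of $H$ is $\sup_{s,\sigma}|\Delta H(s,s^{0,\sigma})|$, and the temperature is absorbed into $H$.

This is the standard class of positive quasilocal specifications [4]. By Kozlov's theorem [11], such an $H$ is a sum $\sum_X\Phi_X$ over finite sets $X$, where $\Phi_X$ depends only on the spins in $X$ and $\sum_{X\ni x}\|\Phi_X\|_\infty<\infty$ for every $x$. Each $\Phi_X$ is a polynomial in the spins, so $H$ has the form considered in [1]. By Sullivan's theorem [12], the $\Phi_X$ can instead be chosen translation invariant, with uniformly convergent energy differences. Both theorems are proved in [13].

A probability measure $\mu$ is a **Gibbs measure** for $H$ if, for all $z,\sigma,\sigma'$ and bounded measurable $F$,

$$\int_{s_z=\sigma'}F\,d\mu=\int_{s_z=\sigma}F(s^{z,\sigma'})\,e^{-\Delta H(s,s^{z,\sigma'})}\,d\mu(s). \tag{1}$$

These are the DLR equations. We use the following standard facts, which also hold for compact spin spaces [14].

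- Gibbs measures exist, and they are preserved under weak limits when the Hamiltonians converge.
- If the Gibbs measure is unique, finite volume expectations of local functions converge to it uniformly in the boundary condition.
- The ergodic components of a translation invariant Gibbs measure are Gibbs measures.

We also use two results from [16]. Marginals of log-concave functions are log-concave (Prékopa). A probability density equal to $e^{-\langle\phi,M\phi\rangle/2}$ times a log-concave function has covariance matrix at most $M^{-1}$ (Brascamp–Lieb).

## Proof

**Proposition 1.** *Let $\alpha>0$ and let $e$ be even and absolutely summable.*

*(i) For $C_0>0$, the function $C_0|x|^{-\alpha}+e(x)$ is admissible, with $S(0)=\infty$ if $\alpha\le d$.*

*(ii) Let $C=g+e$ be the two-point function of a translation invariant system. Suppose that $g$ is smooth on $\{|x|\ge1\}$ and that its derivatives of each order $0\le r\le d+1$ are $O(|x|^{-\alpha-r})$. Then $C$ is admissible.*

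*Proof.* Fix $p>1$ with $d(1-1/p)<\alpha$.

(i) Write $\Gamma(\alpha/2)|x|^{-\alpha}=\int_0^\infty u^{\alpha/2-1}e^{-u|x|^2}du$. The part $u\ge1$ is summable over $x\ne0$. Together with $e$ it contributes a continuous function to $S$. We make this function nonnegative by adding a constant, which changes only the Fourier coefficient at $x=0$.

The part $u\le1$ contributes a positive multiple of

$$\int_0^1u^{\alpha/2-1}\Theta_u(q)\,du,\qquad\Theta_u(q)=\sum_xe^{-u|x|^2-iq\cdot x}.$$

Poisson summation gives $\Theta_u>0$. Hence $\|\Theta_u\|_1=1$ and $\|\Theta_u\|_\infty=\Theta_u(0)\asymp u^{-d/2}$, so $\|\Theta_u\|_p=O(u^{-d(1-1/p)/2})$. The integral is therefore in $L^p$. It is lower semicontinuous by Fatou's lemma, and it is infinite at $q=0$ when $\alpha\le d$.

(ii) Take a smooth $\chi$ supported in $\{\frac12\le|x|\le2\}$ with $\sum_{j\ge1}\chi(2^{-j}x)=1$ for $|x|\ge2$. Put $g_j(x)=g(x)\chi(2^{-j}x)$. Summation by parts gives

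$$|\hat g_j(q)|\le K\,2^{j(d-\alpha)}(1+2^j|q|)^{-d-1}.$$

So $\sum_j\hat g_j$ converges in $L^p$, and locally uniformly away from $0$. Since $C-\sum_jg_j$ is summable, $C$ has a Fourier transform $S\in L^p$ that is continuous away from $0$. It is nonnegative because $C$ is positive definite. Setting $S(0)=\liminf_{q\to0}S(q)$ makes it lower semicontinuous. ∎

We now introduce the auxiliary fields. Let

$$V(u)=\frac{(|u|-\frac12)_+^3}{1-|u|}\quad(|u|<1),\qquad V(u)=\infty\quad(|u|\ge1).$$

This function is even and convex, is $C^2$ on $(-1,1)$, and vanishes on $[-\frac12,\frac12]$. A **kernel** is a real, even, finitely supported function $Q$ on $\mathbb Z^d$ with $\hat Q>0$. It acts by convolution, and $Q_\Lambda$ is the matrix $(Q(x-y))_{x,y\in\Lambda}$. For $t\in[-\frac12,\frac12]^{\mathbb Z^d}$ and $b\in[-1,1]^{\mathbb Z^d}$, consider the field $\phi\in[-1,1]^{\mathbb Z^d}$ with formal weight

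$$e^{-\frac12\langle\phi,Q\phi\rangle+\langle b,\phi\rangle}\prod_x(1+t_x\phi_x)\,e^{-V(\phi_x)}\,d\phi_x. \tag{2}$$

**Proposition 2.** *The system (2) has exactly one Gibbs measure $P^{t,b}$, and it is weakly continuous in $(t,b)$ for the product topology. There are $K,\kappa>0$, depending only on $Q$, such that $|\mathrm{Cov}_{P^{t,b}}(\phi_y,\phi_z)|\le Ke^{-\kappa|y-z|}$.*

*Proof.* Let $\gamma=\min\hat Q$, and choose $\kappa>0$ with $\sum_y|Q(y)|(e^{\kappa|y|}-1)\le\gamma/2$. For finite $\Lambda$ and any $b\in\mathbb R^\Lambda$, let $\mu_b$ be the measure (2) on $\Lambda$ with $\phi=0$ outside. We claim that $\mu_b$ and $\mu_{b'}$ have a coupling under which, almost surely and for all $z\in\Lambda$,

$$|\phi_z-\phi_z'|\le\frac2\gamma\Big(\sum_xe^{-2\kappa|x-z|}(b_x-b'_x)^2\Big)^{1/2}. \tag{3}$$

The functions $W_x(u)=V(u)-\log(1+t_xu)$, set to $+\infty$ for $|u|\geq 1$, are convex and bounded below. Their Moreau envelopes are convex on $\mathbb R$, have Lipschitz derivatives and increase to $W_x$. Since (3) survives weak limits, we may replace each $W_x$ by such an envelope.

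Run the Langevin equation

$$d\phi=(-Q_\Lambda\phi-W'(\phi)+b)\,d\tau+\sqrt2\,dB$$

and the one with $b'$, using the same Brownian motion and starting each from its invariant measure. Put $\omega_x=e^{-\kappa|x-z|}$ and $u_x=\omega_x(\phi_x-\phi'_x)$. Each $W_x'$ is nondecreasing and $|\omega_x/\omega_y-1|\le e^{\kappa|x-y|}-1$. Therefore

$$\frac12\frac{d}{d\tau}\|u\|^2\le-\sum_{x,y}u_xQ(x-y)\frac{\omega_x}{\omega_y}u_y+\langle u,\omega(b-b')\rangle\le-\frac\gamma2\|u\|^2+\|u\|\,\|\omega(b-b')\|.$$

Thus $\limsup_{\tau\to\infty}\|u\|\le(2/\gamma)\|\omega(b-b')\|$. Any limit point of the joint laws satisfies (3).

A boundary condition only changes $b$, by a bounded amount and within a bounded distance of the boundary. So (3) gives uniqueness. Continuity follows, because every limit point of $P^{t_n,b_n}$ is a Gibbs measure for the limiting parameters. Finally, take $b'=b+h\mathbf 1_{\{y\}}$ in (3) and differentiate the mean of $\phi'_z$ at $h=0$. This gives the covariance bound with $K=2/\gamma$, uniformly in $\Lambda$. ∎

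By uniqueness, $P=P^{0,0}$ is invariant under translations, under $\phi\to-\phi$ and under the symmetries of $Q$. Its structure factor $G(q)=\sum_xP(\phi_0\phi_x)e^{-iq\cdot x}$ is continuous.

**Proposition 3.** *Let $f=1/\hat Q$, let $v\ge\int f\,dq$, and put $m=B_0e^{-1/(12v)}$, where $B_0=2\int_{-1}^1V''e^{-V}du<\infty$. Then*

$$\frac f{1+mf}\le G\le f\qquad\text{on }\mathbb T^d.$$

*Proof.* Let $\mathbb E$ denote expectation in a finite $\Lambda$, with $t=b=0$ and zero boundary condition. For $a$ supported in $\Lambda$, the Brascamp–Lieb inequality gives

$$\mathbb E\langle a,\phi\rangle^2\le\langle a,Q_\Lambda^{-1}a\rangle=\sup_{\xi\in\mathbb R^\Lambda}\big(2\langle a,\xi\rangle-\langle\xi,Q\xi\rangle\big)\le\int|\hat a|^2f\,dq. \tag{4}$$

Next we bound $\mathbb EV''(\phi_x)$. The Gaussian field with covariance $Q_\Lambda^{-1}$ has variance at most $v$ at $x$, by (4). Under this Gaussian, the conditional mean of $\prod_{y\ne x}e^{-V(\phi_y)}$ given $\phi_x=u$ is positive, even and log-concave in $u$. So the density of $\phi_x$ under $\mathbb E$ is proportional to $e^{-V(u)-u^2/(2v)}g(u)$, where $g>0$ is even and nonincreasing in $|u|$. Now $V''$ vanishes for $|u|\le\frac12$, and we bound the normalization from below by integrating over $|u|\le\frac14$. This gives

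$$\mathbb EV''(\phi_x)\le\frac{e^{-1/(8v)}g(\frac12)\int V''e^{-V}}{\frac12e^{-1/(32v)}g(\frac12)}=B_0e^{-3/(32v)}\le m.$$

Let $U=\frac12\langle\phi,Q\phi\rangle+\sum_xV(\phi_x)$. Both $e^{-V}$ and $V'e^{-V}$ vanish at $\pm1$, so integration by parts gives

$$\mathbb E[\phi_x\partial_yU]=\delta_{xy},\qquad\mathbb E[\partial_xU\,\partial_yU]=Q(x-y)+\delta_{xy}\mathbb EV''(\phi_x).$$

As in the Cramér–Rao inequality, expanding $\mathbb E(\langle a,\phi\rangle-\langle\xi,\nabla U\rangle)^2\ge0$ yields

$$\mathbb E\langle a,\phi\rangle^2\ge2\langle a,\xi\rangle-\langle\xi,(Q+m)\xi\rangle .$$

Let $\Lambda\uparrow\mathbb Z^d$, and then take the supremum over finitely supported $\xi$. With (4), we get

$$\int\frac{|\hat a|^2}{\hat Q+m}\,dq\le\int|\hat a|^2G\,dq\le\int|\hat a|^2f\,dq.$$

This extends to complex $a$ by separating real and imaginary parts. Letting $|\hat a|^2$ run through translated Fejér kernels gives the pointwise bounds. ∎

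From now on $w_k=16^{-k}/4$ for $k\geq 1$.

**Proposition 4.** *There are $c>0$ and $\mathcal G$-invariant kernels $Q_1,Q_2,\dots$ whose structure factors satisfy*

$$\sum_{k\ge1}w_kG_k=c\,(S+1)\quad\text{in }L^1(\mathbb T^d). \tag{5}$$

*If $S(0)=\infty$, they can be chosen so that also $w_kG_k(0)\to\infty$.*

*Proof.* We may assume $1<p\le2$. For a constant $A>\log 16$ put

$$\varepsilon_k=\frac{w_k}{12Ak},\qquad m_k=B_0e^{-Ak}.$$

The ratio $(m_k/w_k)^{p-1}/\varepsilon_{k+1}$ is at most $(K_pAe^{-(p-1)A})^k$, where $K_p$ depends only on $p$. So we can fix $A$ with

$$(m_k/w_k)^{p-1}\le\varepsilon_{k+1}/2\qquad\text{for all }k\ge1. \tag{6}$$

Choose $c$ so small that $R_1=c(S+1)$ satisfies $\int R_1^p\le1$ and $\int R_1\le\varepsilon_1$. We construct lower semicontinuous, $\mathcal G$-invariant remainders $R_k$ with $0<R_k\le R_1$ everywhere and $\int R_k\le\varepsilon_k$.

Suppose $R_k$ is given. It is the increasing pointwise limit of positive continuous functions, which we may average over $\mathcal G$. Choose one of them, $g$, with $\int(R_k-g)<\varepsilon_{k+1}/2$. If $R_k(0)=\infty$, require also $g(0)>w_k/m_k$. Approximate $w_k/g$ uniformly, and strictly from above, by a real $\mathcal G$-invariant trigonometric polynomial $\hat Q_k$. For a close enough approximation, $f_k=1/\hat Q_k$ satisfies

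$$w_kf_k<R_k,\qquad\int(R_k-w_kf_k)\le\varepsilon_{k+1}/2,$$

and also $f_k(0)\ge1/m_k$ if $R_k(0)=\infty$.

Since $\int f_k\le1/(12Ak)$, Proposition 3 applies with $m=m_k$ and gives

$$0\le f_k-G_k\le f_k\min(1,m_kf_k)\le m_k^{p-1}f_k^p .$$

By (6) and $w_kf_k\le R_1$,

$$\int w_k(f_k-G_k)\le(m_k/w_k)^{p-1}\int(w_kf_k)^p\le\varepsilon_{k+1}/2.$$

Set $R_{k+1}=R_k-w_kG_k$. It is positive because $G_k\le f_k$, and lower semicontinuous because $G_k$ is continuous. Its integral is at most $\varepsilon_{k+1}$. This completes the induction, and (5) follows from $\varepsilon_k\to0$.

If $S(0)=\infty$, then $R_k(0)=\infty$ for all $k$. Proposition 3 then gives $w_kG_k(0)\ge w_k/(2m_k)\to\infty$. ∎

Next we decide which auxiliary field acts at which site. Write $n_x=|s_x|\in\{0,1\}$, and let $O$ be the $\mathcal G$-orbit of $(1,0,\dots,0)$. Define the bits

$$\beta_0(x)=n_x,\qquad\beta_j(x)=\sum_{y\in O}n_{x+jy}\bmod2\quad(j\ge1).$$

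The **label** $\ell_x$ is the least $j\ge1$ with $\beta_j(x)=1$. It is $\infty$ if there is no such $j$.

**Proposition 5.** *If the $n_x$ are independent fair bits, then $\mathrm{Prob}(n_x=1,\ell_x=k)=2^{-k-1}$, and $(n_x,\ell_x)$ is independent of $(n_y,\ell_y)$ whenever $x\ne y$.*

*Proof.* It suffices to show that the forms $\beta_j(x),\beta_j(y)$, $j\ge0$, are linearly independent modulo 2, since they are then independent fair bits. The vectors of $O$ are primitive, so the sets $\{0\},O,2O,\dots$ are disjoint. Each is symmetric about $0$. A nonempty finite sum of distinct forms $\beta_j(x)$ is therefore the parity of $n$ on a nonempty finite set with barycentre $x$. It can equal neither zero nor such a sum at $y\neq x$. ∎

We can now define the Hamiltonian. Let $\theta=(\theta_k)$ with $0\le\theta_k\le2^{-k}$. Let $P_k^{t}$ be the measure $P^{t,0}$ for the kernel $Q_k$, and write $P_k=P_k^0$. Put

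$$t^k_x(s)=\theta_ks_x\mathbf 1_{\{\ell_x=k\}},\qquad \mathbf P^s=\bigotimes_{k\ge1}P_k^{t^k(s)} .$$

Thus $\mathbf P^s$ is a law for the sequence of fields $\phi=(\phi^1,\phi^2,\dots)$. Let $\pi(0)=\frac12$ and $\pi(\pm1)=\frac14$. For $s,s'$ that differ at finitely many sites, set

$$\rho_k=\prod_x\frac{1+t_x^k(s')\phi^k_x}{1+t^k_x(s)\phi^k_x},\qquad\rho(s,s',\phi)=\prod_x\frac{\pi(s'_x)}{\pi(s_x)}\prod_{k\ge1}\rho_k,$$

$$\Delta H_\theta(s,s')=-\log\int\rho(s,s',\phi)\,\mathbf P^s(d\phi). \tag{7}$$

**Proposition 6.** *Equation (7) defines a Hamiltonian that is invariant under $\mathcal G$ and under $s\to-s$. The map $\theta\mapsto H_\theta$ is continuous from the product topology to the norm topology. Moreover,*

$$e^{-\Delta H_\theta(s,s')}\,\mathbf P^{s'}(d\phi)=\rho(s,s',\phi)\,\mathbf P^s(d\phi). \tag{8}$$

*Proof.* Suppose that $s$ and $s'$ differ at $N$ sites. The number $t^k_x(s)$ depends only on the spins in $\{x\}\cup\bigcup_{j\le k}(x+jO)$. So at most $N(k|O|+1)$ factors of $\rho_k$ differ from $1$, and

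$$|\log\rho_k|\le 3N(k|O|+1)2^{-k}. \tag{9}$$

This bound is summable in $k$, uniformly in $\theta$, $s$ and $\phi$.

After normalization, $\rho_kP_k^{t^k(s)}$ is a Gibbs measure for (2) with $t=t^k(s')$ and $b=0$. By Proposition 2 it equals $P_k^{t^k(s')}$. Taking the product over $k$, which (9) permits, gives (8). Additivity of $\Delta H_\theta$ follows from (8) and the identity $\rho(s,s',\phi)\rho(s',s'',\phi)=\rho(s,s'',\phi)$.

For $s'=s^{z,\sigma}$, each term $\log\int\rho_k\,dP_k^{t^k(s)}$ is jointly continuous in $(\theta,s)$, by Proposition 2. By (9), so is their sum. The space of pairs $(\theta,s)$ is compact, so the continuity in $\theta$ is uniform in $s$.

The labels and the kernels respect translations and $\mathcal G$. The whole construction is also unchanged under $(s,\phi)\to(-s,-\phi)$. ∎

Write $\eta_x=\theta_{\ell_x}\phi_x^{\ell_x}$, with $\eta_x=0$ if $\ell_x=\infty$. This is a function of $(n,\phi)$, and $\prod_k(1+t^k_x(s)\phi^k_x)=1+s_x\eta_x$.

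**Proposition 7.** *$H_\theta$ has exactly one Gibbs measure $\nu_\theta$. It is the law of $s$ in the following experiment. Draw the fields $\phi^k$ from $P_k$ and the fair bits $n_x$, all independently. Put $s_x=0$ where $n_x=0$. Elsewhere choose $s_x=\pm1$ independently, with probabilities $(1\pm\eta_x)/2$.*

*Proof.* A Gibbs measure exists. Let $\mu$ be any one, and define $\tilde\mu(ds,d\phi)=\mu(ds)\mathbf P^s(d\phi)$. Equations (1) and (8) give

$$\int_{s_z=\sigma'}F(s,\phi)\,d\tilde\mu=\int_{s_z=\sigma}F(s^{z,\sigma'},\phi)\,\rho(s,s^{z,\sigma'},\phi)\,d\tilde\mu. \tag{10}$$

We identify $\tilde\mu$ in three steps.

*The signs.* Take $\sigma=1$ and $\sigma'=-1$. No label changes, so $\rho=(1-\eta_z)/(1+\eta_z)$. Given $\phi$, $n$ and all other signs, an occupied site $z$ therefore has sign $\pm1$ with probability $(1\pm\eta_z)/2$. This does not depend on the other signs. So the signs are independent given $(n,\phi)$, with the stated laws.

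*The bits.* Take $\sigma=0$ and $\sigma'=\pm1$, and let $F$ depend only on $\phi$ and $(n_x)_{x\ne z}$. Let $\eta'$ be $\eta$ computed with $n_z=1$. Then

$$\rho=\frac{1+\sigma'\eta'_z}2\prod_{x\ne z}\frac{1+s_x\eta'_x}{1+s_x\eta_x}.$$

A factor differs from $1$ only if $x\in z+jO$ for some $j$ and both labels of $x$ are at least $j$. Its logarithm is then at most $3\cdot2^{-j}$ in absolute value, so the product converges uniformly. By the first step, the factors with $x\neq z$ are independent given $(n,\phi)$, and each has mean $1$.

Summing (10) over $\sigma'=\pm1$ therefore gives $\int_{n_z=1}F\,d\tilde\mu=\int_{n_z=0}F\,d\tilde\mu$. So the $n_x$ are independent fair bits, independent of $\phi$.

*The fields.* Fix $k$ and a finite $\Lambda$. Let $\mathcal K$ be the operator that integrates out $\phi^k_\Lambda$ with the finite volume distribution of (2), for $Q=Q_k$ and $t=b=0$. Let $D=\prod_{x\in\Lambda}(1+t_x^k(s)\phi^k_x)$.

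By the first step, $1/D$ has mean $1$ given $(n,\phi)$. By the definition of $\mathbf P^s$, the conditional mean of a function $F$, given $s$ and all field variables other than $\phi_\Lambda^k$, is $\mathcal K(DF)/\mathcal KD$. For bounded $F=F(\phi)$ it follows that

$$\tilde\mu(F)=\tilde\mu(F/D)=\tilde\mu(\mathcal KF/\mathcal KD).$$

The right side is unchanged when $F$ is replaced by $\mathcal KF$. Hence $\tilde\mu(F)=\tilde\mu(\mathcal KF)$. So, given the other fields, $\phi^k$ satisfies the DLR equations of (2) with $t=b=0$. By Proposition 2 its conditional law is $P_k$. The fields are therefore independent, with laws $P_k$. ∎

For $x\ne0$, Propositions 5 and 7 and the independence of the centred fields $\phi^k$ give

$$\nu_\theta(s_0s_x)=\mathbb E[n_0n_x\eta_0\eta_x]=\sum_{k\ge1}4^{-k-1}\theta_k^2\,P_k(\phi_0\phi_x). \tag{11}$$

Take $\theta_k=2^{-k}$, and write $H$ and $\nu$ for the resulting Hamiltonian and measure. Then $4^{-k-1}\theta_k^2=w_k$, so (5) yields

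$$\nu(s_0s_x)=c\int e^{iq\cdot x}(S(q)+1)\,dq=c\,C(x).$$

Also $\nu(s_0)=0$ by symmetry. **This proves Theorem A.**

**Proposition 8.** *If $S(0)=\infty$, then $H$ has properties (a) and (b) of Theorem B.*

*Proof.* For (a), take $\theta_k(\tau)=2^{-k}(1-k\tau)_+$. Propositions 6 and 7 give continuity and uniqueness. For $\tau>0$ the sum (11) is finite, and each term decays exponentially by Proposition 2.

For (b), fix $k$. In the experiment of Proposition 7, $\mathbb E[s_x\mid\phi^k]=\sqrt{w_k}\,\phi^k_x$. Jensen's inequality gives

$$\log\nu\big(e^{h\sum_{\Lambda_L}s_x}\big)\ge\Psi_L(h\sqrt{w_k}),\qquad\Psi_L(u)=\log P_k\big(e^{u\sum_{\Lambda_L}\phi_x}\big).$$

We have $\Psi_L(0)=\Psi_L'(0)=0$ and $L^{-d}\Psi_L''(0)\to G_k(0)$. For $|u|\le1$, $\Psi_L''(u)$ is the variance of $\sum_{\Lambda_L}\phi_x$ in the system (2) with $t=0$ and $b=u\mathbf 1_{\Lambda_L}$.

By Proposition 2 and translation covariance, $\mathrm{Cov}(\phi_x,\phi_{x+y})$ tends to its value at $b=0$ as $\|b\|_\infty\to0$, uniformly in $x$ for each fixed $y$. It is also bounded by $Ke^{-\kappa|y|}$. Hence $\sup_LL^{-d}|\Psi_L''(u)-\Psi_L''(0)|\to0$ as $u\to0$, and

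$$\liminf_{h\to0}\psi(h)/h^2\ge w_kG_k(0)/2.$$

The right side tends to infinity with $k$, by Proposition 4. ∎

**Proposition 9.** *If $S(0)=\infty$, then $H$ has property (c) of Theorem B.*

*Proof.* For $j\ge0$, let $M_j(x)$ be the average of the spins in $x+\Lambda_{2^j}$. For a nonnegative sequence $\lambda$ with $\|\lambda\|=\sum_j\lambda_j<\infty$, put

$$H^\lambda=H-\sum_j\lambda_j\sum_xM_j(x)^2.$$

This has the form required in (c), with $\sum_xJ(x)=\|\lambda\|$. Define

$$E^\lambda_L=\sum_j\lambda_j\sum_{x\in\Lambda_L}M_j(x)^2,\qquad\mathcal P(\lambda)=\limsup_{L\to\infty}L^{-d}\log\nu(e^{E_L^\lambda}).$$

The function $\mathcal P$ is 1-Lipschitz, and $\mathcal P(0)=0$.

By (b), choose $h>0$ with $\psi(h)\ge 2h^2/\varepsilon$, and put $\bar m=\psi(h)/h$. We have $\psi\ge0$. Convexity in finite volume gives $\psi(u)\ge\bar mu$ for $u\ge h$. Hence $\psi(u)\ge\bar mu-\psi(h)$ for all $u\ge0$.

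Now $M_j^2\ge2\bar mM_j-\bar m^2$. For each $j$, the sums $\sum_{\Lambda_L}M_j(x)$ and $\sum_{\Lambda_L}s_x$ differ by $o(L^d)$ uniformly in $s$, and never by more than $2L^d$. Therefore

$$\mathcal P(\lambda)\ge\psi(2\bar m\|\lambda\|)-\bar m^2\|\lambda\|\ge\bar m^2\|\lambda\|-\psi(h).$$

Ekeland's principle [20] states the following for a continuous function $\mathcal F$ that is bounded below on a complete metric space. Given a point $\lambda^0$ and $a>0$, there is $\lambda$ with $\mathcal F(\lambda)+a\,\mathrm{dist}(\lambda,\lambda^0)\le\mathcal F(\lambda^0)$ and $\mathcal F(\lambda')\ge\mathcal F(\lambda)-a\,\mathrm{dist}(\lambda,\lambda')$ for all $\lambda'$.

Apply this to $\mathcal F(\lambda)=\mathcal P(\lambda)-\bar m^2\|\lambda\|$, with $\lambda^0=0$ and $a=\bar m^2/2$. We get $\lambda$ with $\|\lambda\|\le2\psi(h)/\bar m^2\le\varepsilon$ such that, for all $j$ and $\delta>0$,

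$$\mathcal P(\lambda')-\mathcal P(\lambda)\ge\delta\bar m^2/2,\qquad\lambda'=\lambda+\delta\mathbf 1_{\{j\}}.$$

Let $\nu_L$ be the probability measure proportional to $e^{E_L^{\lambda'}}\nu$. By convexity in finite volume, the last inequality implies

$$\limsup_{L\to\infty}L^{-d}\sum_{x\in\Lambda_L}\nu_L(M_j(x)^2)\ge\bar m^2/2.$$

The measure $\nu_L$ satisfies (1) with the energy differences of $H-E_L^{\lambda'}$. At sites whose sup-norm distance from $\Lambda_L^c$ exceeds $r$, these differ from those of $H^{\lambda'}$ by at most $4\sum_{2^j>r}\lambda'_j$. So we may average the translates of $\nu_L$ over $\Lambda_L$ and pass to a subsequence. This gives a translation invariant Gibbs measure for $H^{\lambda'}$ in which $M_j(0)^2$ has mean at least $\bar m^2/2$. Letting $\delta\to0$ gives such a measure $\mu_j$ for $H^\lambda$.

In a translation invariant measure, the mean of $M_i(0)^2$ is nonincreasing in $i$, by Jensen's inequality. A limit point $\mu$ of the $\mu_j$ therefore has $\mu(M_i(0)^2)\ge\bar m^2/2$ for every $i$. By the ergodic theorem, $\mu$ has ergodic components with nonzero magnetization. Such a component and its image under $s\to-s$ are the required Gibbs measures. ∎

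**This proves Theorem B.** It remains to treat three-point functions.

**Proposition 10.** *Let a Hamiltonian have a unique Gibbs measure $\nu$. Let $F$ be a local observable whose two-point function is $O(|x|^{-\alpha})$, with $0<\alpha<d$. Let $Y_L$ be the average over $\Lambda_L$ of the translates of $F-\nu(F)$. Then $\nu(|Y_L|^3)=o(L^{-\alpha})$.*

*Proof.* Fix $\delta>0$. By uniqueness there is a cube $\Lambda$, of side $l$ say, containing the support of $F$, such that the conditional mean of $F$ given the spins outside $\Lambda$ is always within $\delta$ of $\nu(F)$.

Split $\Lambda_L$ into its $l^d$ residue classes modulo $l$. Within one class the translates of $\Lambda$ are disjoint. So each translate of $F$ has conditional mean within $\delta$ of $\nu(F)$, given the preceding ones in its class. Azuma's inequality and a union bound over the classes give $\nu(|Y_L|>2\delta)\le2l^de^{-c_\delta L^d}$ for large $L$, with $c_\delta>0$. Hence

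$$\nu(|Y_L|^3)\le2\delta\,\nu(Y_L^2)+O(e^{-c_\delta L^d}).$$

Since $\nu(Y_L^2)=O(L^{-\alpha})$ and $\delta$ is arbitrary, the claim follows. ∎

To obtain Theorem C we use a Poisson Boolean model. Place balls in $\mathbb R^d$, with centres $y$ and radii $r\ge1$, according to a Poisson process of intensity $r^{-d-\alpha-1}\,dy\,dr$. Put $s_x=1$ if the site $x$ lies in no ball, and $s_x=0$ otherwise.

Let $I_X$ be the total intensity of the balls that contain the set $X$, and let $\zeta=\exp(-I_{\{0\}})\in(0,1)$. By scaling, $I_{\{x,y\}}=C_1|x-y|^{-\alpha}$ for $|x-y|\ge2$, with $C_1>0$. The two-point function is $\zeta^2(e^{I_{\{0,x\}}}-1)$. It is asymptotic to $\zeta^2C_1|x|^{-\alpha}$, and it is admissible by Proposition 1(ii).

For three sites $x,y,z$, let $I_1,I_2,I_3$ be the three pair intensities, and let $I=I_{\{x,y,z\}}\le\min_iI_i$. Inclusion–exclusion gives

$$T(x,y,z)=\zeta^3\big(e^{I_1+I_2+I_3-I}-e^{I_1}-e^{I_2}-e^{I_3}+2\big)=-\zeta^3I+O(I_1^2+I_2^2+I_3^2).$$

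Average over $x,y,z\in\Lambda_L$. The average of $I_i$ is $O(L^{-\alpha})$, and that of $I_i^2$ is $o(L^{-\alpha})$ because $\alpha<d$. Also $I\ge I_{\Lambda_L}\ge C_2L^{-\alpha}$ with $C_2>0$. So the average of $|T|$ is $O(L^{-\alpha})$, while the average of $T$ is at most $-\frac12\zeta^3C_2L^{-\alpha}$ for large $L$.

Suppose that an observable as in Proposition 10 had connected three-point function $(c'+o(1))T$ with $c'\ne0$. The average of this function over $\Lambda_L^3$ is $\nu(Y_L^3)$. Triples with two sites within a fixed distance contribute only $O(L^{-d})$. Hence $|\nu(Y_L^3)|$ would be at least a positive multiple of $L^{-\alpha}$ for large $L$, contradicting Proposition 10. **This proves Theorem C.**

## Discussion

An admissible two-point function, known at all nonzero separations up to normalization, can never show that a system is non-Boltzmannian. Some equilibrium model with three states and a single phase produces the same function. The agreement of exponents proposed in [1] follows, but it places no restriction on $\alpha$, since every positive value occurs. A three-point function can exclude all models with a unique Gibbs measure, as Theorem C shows.

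Isotropy plays no role here, and discrete rotation invariance does not imply it, contrary to Proposition 2 of [1]. For $d\ge2$, the function $\sum_{i=1}^d(|x|^2+x_i^2)^{-\alpha/2}$ on the cubic lattice is homogeneous and has cubic symmetry, but it is not radial. It is admissible by Proposition 1(i), so Theorem A realizes it.

The results have three limits.

1. Our Hamiltonians have many-body terms and infinite range. Infinite range cannot be avoided in general, because for $d=1$ the transfer matrix of a finite range Hamiltonian forces exponential decay. We make no claim about which exponents finite range models attain when $d\ge2$.
2. Our energy differences are translation invariant, but the absolutely summable interaction given by Kozlov's theorem need not be translation invariant term by term. For general Hamiltonians the two properties cannot always be had together [13], and we have not shown that they can for ours. In particular, we do not settle the lattice form of the conjecture in [7], which asks for pair interactions only.
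3. Exact matching requires admissibility. For a system with an exponent $\alpha$ but a rougher spectrum, we reproduce the pure power law $|x|^{-\alpha}$ and not the corrections to it.
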